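# Elliptic surfaces with prescribed monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a numerical criterion for a representation in $SL(2,\mathbb Z)$ with Kodaira local monodromies to be the monodromy of an elliptic surface. The base may have any genus, and the only restriction concerns repeated fibers of types $\mathrm{IV}$ and $\mathrm{II}^*$.

## 1. Introduction

### 1.1. The subject

An elliptic surface with a section has two invariants, both introduced by Kodaira [Ko]: a meromorphic function on the base and a monodromy representation. Kodaira's existence theorem takes the function as its input. In this paper we start from the monodromy alone.

Let $B$ be a closed connected oriented surface and $\Sigma\subset B$ a finite set. A representation
$$\rho\colon\pi_1(B\smallsetminus\Sigma)\to SL(2,\mathbb Z)$$
is called *admissible* if the image of the positive meridian about each point of $\Sigma$ is conjugate to the monodromy of one of Kodaira's singular fibers
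$$\mathrm I_n\ (n\ge1),\quad \mathrm I_n^*\ (n\ge0),\quad \mathrm{II},\ \mathrm{III},\ \mathrm{IV},\ \mathrm{IV}^*,\ \mathrm{III}^*,\ \mathrm{II}^*.$$
We speak of the points of $\Sigma$ as the *fibers* of $\rho$, and the last six types are called *exceptional*. The representation is *holomorphic* if, for some complex structure on $B$, it is the monodromy of an elliptic surface over $B$ with a section. The problem is to decide which admissible representations are holomorphic.

If $\Sigma\ne\varnothing$ and all fibers are of type $\mathrm I_1$, then all of them are. This is due to Moishezon and Livné [Mo] for the sphere and to Matsumoto [Ma] in general; see also [KMMW]. These proofs bring $\rho$ to a normal form depending only on the genus and the number of fibers. For other fibers there is no such normal form, since one set of fibers can carry exponentially many inequivalent representations [D1]. The known lists for rational and $K3$ surfaces [Pe], [MP], and the study of smooth fibrations in [SSS], concern the sets of fibers that occur rather than individual representations. To our knowledge, the problem has been open even for the sphere and fibers of type $\mathrm I_n$ only.

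The closest earlier result is Edmonds' theorem [Ed]: a map of nonzero degree between surfaces is homotopic to a pinch followed by a branched covering. When the image of $\rho$ in the modular group is torsion free, our criterion is essentially this theorem, and the idea of cutting the source into pieces and repairing the map on each piece comes from there. What we add is the treatment of torsion and of exceptional fibers, which produce a new obstruction. We also use the factorization of the functional invariant through a modular curve, as in [BT]. The curves along which we cut are similar to the charts of [KMMW].

### 1.2. Results

Let $\Gamma=PSL(2,\mathbb Z)$ act on the upper half plane $\mathcal H$, and let $H\subset\Gamma$ be the image of $\rho$. If $H$ is finite, then $\rho$ is holomorphic: its image acts on an elliptic curve, and $\rho$ is the monodromy of the associated isotrivial surface. So the interesting case is that of $H$ infinite.

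Denote by $N$ the sum of the indices $n$ of all fibers $\mathrm I_n$ and $\mathrm I_n^*$. If $N>0$, then $H$ has finite index and
$$d:=N/[\Gamma:H]$$
is an integer, see Lemma 2.2.1. In this case, let $X_H$ be the compactification of $H\backslash\mathcal H$.

The monodromy about an exceptional fiber fixes a point of $\mathcal H$, well defined modulo $H$. Thus each exceptional fiber *lies over* an elliptic point of $X_H$. Give the fibers $\mathrm{IV}$ and $\mathrm{II}^*$ *weight* $2$ and the other exceptional fibers weight $1$. Let $w(e)$ be the total weight of the fibers over an elliptic point $e$. We consider the following condition:

> $(*)$ over each elliptic point of $X_H$ there is at most one fiber of weight $2$.

It holds, in particular, if $\rho$ has at most one fiber of type $\mathrm{IV}$ or $\mathrm{II}^*$.

**Theorem 1.2.1.** *Let $\rho$ be an admissible representation with infinite image. If $\rho$ is holomorphic, then*

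1. *$N>0$;*
2. *$w(e)\le d$ for each elliptic point $e$ of $X_H$;*
3. *if $d=1$, then $B$ and $X_H$ have the same genus.*

*Conversely, if $\rho$ satisfies (1)–(3) and $(*)$, then it is holomorphic.*

Without $(*)$, the converse holds up to confluence of pairs of fibers.

**Theorem 1.2.2.** *Let $\rho$ be an admissible representation satisfying (1)–(3). Then there is a possibly empty collection of disjoint disks in $B$ with the following properties. Each disk contains exactly two fibers, both of weight $2$ and with the same monodromy in $\Gamma$ within the disk. If each of these pairs is replaced with a single fiber (of type $\mathrm{II}$ or $\mathrm{IV}^*$), the representation becomes holomorphic.*

Both theorems are proved in Subsection 3.3. Condition (3) is the analogue of Tan's pinching obstruction for branched hyperbolic structures [Ta]. Condition (2) can fail even when the set of fibers is that of an elliptic $K3$ surface, see Example 4.3.1. In the following case, however, there is no obstruction at all.

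**Theorem 1.2.3.** *Every admissible representation over the sphere with at most one exceptional fiber is holomorphic. In particular, every factorization of the identity of $SL(2,\mathbb Z)$ into positive powers of Dehn twists is the monodromy of a semistable elliptic surface over $\mathbb P^1$.*

There is a parallel statement for trigonal curves. Let $\sigma_1,\sigma_2$ be the standard generators of the braid group $\mathbb B_3$, and let $\Delta^2=(\sigma_1\sigma_2)^3$.

**Theorem 1.2.4.** *Let $(\sigma_1\sigma_2)^q=m_1\cdots m_s$, $q\ge1$, where each $m_i\ne1$ is conjugate to $\Delta^{2c_i}\sigma_1^{n_i}$ with $c_i,n_i\ge0$. Then, up to simultaneous conjugation, $(m_1,\dots,m_s)$ is the braid monodromy, in a suitable geometric basis, of a curve*
$$y^3+g_2(x)y+g_3(x)=0,$$
*where $g_2,g_3$ are polynomials, $\deg g_2<2q/3$, and $g_3$ is monic of degree $q$.*

Replacing $g_2,g_3$ with $\varepsilon^{2q}g_2(x/\varepsilon^3)$ and $\varepsilon^{3q}g_3(x/\varepsilon^3)$, one realizes each such factorization by a deformation of the singularity $y^3+x^q$. The factors allowed correspond to vertical tangents and singular points of types $\mathbf A$, $\mathbf D$, and $\mathbf J$. Theorems 1.2.3 and 1.2.4 are proved in Subsections 4.1 and 4.2.

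The words "at most one" in $(*)$ cannot be replaced with "at most two", see Example 4.3.3. We do not have an exact criterion when $(*)$ fails.

**Problem 1.2.5.** Which representations satisfying (1)–(3) but not $(*)$ are holomorphic?

## 2. Period maps

### 2.1. The settings

Let $j\colon\mathcal H\to\mathbb C$ be the modular function, normalized to take the values $0$ and $1$ at the points with stabilizers of order $3$ and $2$, respectively. For $\tau\in\mathcal H$, denote by $G_\tau\subset\Gamma$ the stabilizer, by $r$ its order, and by $g_\tau$ the generator rotating about $\tau$ through $+2\pi/r$. Let $T(\tau)=\tau+1$.

A *$\Gamma$-surface* is a triple $(B,\Sigma,P)$. Here $B$ is a closed oriented surface, possibly disconnected, $\Sigma\subset B$ is a finite set of *marked* points, and $P\to B\smallsetminus\Sigma$ is a principal $\Gamma$-covering, possibly disconnected, with $\Gamma$ acting on the left. If a lift of a loop runs from $x$ to $\gamma x$, we call $\gamma$ its *monodromy*. We require the monodromy about each marked point $b$ to be

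- conjugate to $T^n$, $n>0$ (then $b$ is *parabolic*), or
- of the form $g_\tau^a$, $0<a<r$ (then $b$ is *exceptional* of *weight* $a$).

An isomorphism of $\Gamma$-surfaces is an orientation preserving homeomorphism of the pairs $(B,\Sigma)$ with an equivariant lift.

An admissible representation defines a connected $\Gamma$-surface, in which the fibers $\mathrm I_0^*$ are no longer marked. By Kodaira's table, the weights agree with those in Subsection 1.2. The group $H$ is the stabilizer of a component $C$ of $P$. An exceptional point lies over $H\tau$ if a small meridian about it has a lift to $C$ with monodromy $g_\tau^a$. Thus $N$, $d$, $w(e)$, and conditions (1)–(3) make sense for any $\Gamma$-surface with $B$ connected.

A *period map* is a continuous equivariant map $u\colon P\to\mathcal H$ such that $j\circ u$ induces an orientation preserving branched covering $f\colon B\to\mathbb P^1$. Both $f$ and $u$ are holomorphic in the complex structure pulled back by $f$. Comparing the local monodromies, one sees that the poles of $f$ are the parabolic points, of orders $n$. Similarly, the local degree of $f$ at an exceptional point is congruent to $a$ modulo $r$. We call $u$ *tight* if this degree equals $a$ at each exceptional point.

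We use Kodaira's existence theorem in the following form, see [Ko] or [BHPV, Chapter V]. A nonconstant meromorphic function $f$ on a compact Riemann surface defines a representation in $\Gamma$, the monodromy of $j^{-1}\circ f$. Every lift of this representation to $SL(2,\mathbb Z)$, on the complement of a finite set, is the monodromy of a relatively minimal elliptic surface with a section and with functional invariant $f$. The type of each fiber is determined by its local monodromy. Conversely, an elliptic surface with infinite monodromy has nonconstant functional invariant, and the periods of its fibers give a period map. Hence we have the following.

**Proposition 2.1.1.** *An admissible representation with infinite image is holomorphic if and only if its $\Gamma$-surface has a period map.* ∎

### 2.2. The degree

Let $\tilde K\subset\mathcal H$ be the complement of the $\Gamma$-translates of the horodisk $\{\operatorname{Im}\tau>2\}$. Its interior is contractible, and $K:=j(\tilde K)$ is a closed disk containing $0$ and $1$ in its interior.

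Given a $\Gamma$-surface, we construct an auxiliary equivariant map $v\colon P\to\mathcal H$ as follows.

- Near a parabolic point $b$, choose a positive coordinate $z$, $|z|<1$. On a lift of the punctured disk with monodromy $T^n$, let $v=\frac n{2\pi i}\log z$ in the region $\operatorname{Im}v\ge3/2$, and extend by equivariance. Let $U_b\ni b$ be the disk corresponding to $\operatorname{Im}v\ge2$.
- Near an exceptional point, let $v$ be locally constant, equal to the fixed point of the monodromy.
- Over the rest of $B$, extend $v$ with values in the interior of $\tilde K$. This is possible because such equivariant maps are sections of a bundle with contractible fiber.

Let $S$ be the complement in $B$ of the interiors of the disks $U_b$. Then $j\circ v$ induces a map
$$\varphi\colon S\to K,\qquad \varphi^{-1}(\partial K)=\partial S,$$
which restricts to an orientation preserving covering $\partial S\to\partial K$ of degree $N$.

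**Lemma 2.2.1.** *Assume that $B$ is connected and $N>0$. Then $H$ has finite index, $d$ is an integer, and the genus of $X_H$ does not exceed that of $B$. Furthermore, $w(e)\equiv d\bmod r$ for each elliptic point $e$ of order $r$.*

*Proof.* The map $v|_C$ induces a map $F\colon(S,\partial S)\to(Y,\partial Y)$, where $Y=H\backslash\tilde K$ is a connected oriented surface. Each circle in $\partial S$ covers a circle in $\partial Y$ with positive degree, so $F_*[\partial S]\ne0$ in $H_1(\partial Y)$. Hence $H_2(Y,\partial Y)\ne0$ and $Y$ is compact, that is, $H$ has finite index.

One has $N=[\Gamma:H]\deg F$, so $d=\deg F$. Capping the boundaries, we obtain a map $B\to X_H$ of nonzero degree, which gives the inequality for the genera.

In the standard presentation of the Fuchsian group $H$, send the positive generator at $e$ to $1$, the positive generator at one cusp to $-1$, and all other generators to $0$. This defines a homomorphism $H\to\mathbb Z/r$. The sum of its values on the meridians about all marked points vanishes, and this sum equals $w(e)-d$. ∎

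### 2.3. The necessary conditions

Let $u$ be a period map, and let $C$ be a component of $P$, with stabilizer $H_0$, lying over a component $B_0$ of $B$. Since $f$ has a pole in $B_0$, Lemma 2.2.1 applies to $B_0$. Denote the corresponding number $d$ by $d(C)$. The map $u|_C$ induces a holomorphic map
$$F\colon B_0\to X_{H_0}$$
through which $f$ factors. Counting the poles of $f$, one finds $\deg F=d(C)$.

**Lemma 2.3.1.** *In this notation, with the weights computed on $B_0$:*

1. *if $j(\tau)\ne0,1$ is a regular value of $f$, then $u^{-1}(\tau)\cap C$ consists of $d(C)$ points;*
2. *$w(e)\le d(C)$ for each elliptic point $e$ of $X_{H_0}$;*
3. *if $u$ is tight and $\tau\notin u(C)$, then $1\ne G_\tau\subset H_0$ and $w(H_0\tau)=d(C)$.*

*Proof.* In case (1), the group $G_\tau$ is trivial. Hence $u^{-1}(\tau)\cap C$ projects bijectively to the regular fiber $F^{-1}(H_0\tau)$.

The projection $X_{H_0}\to\mathbb P^1$ is unramified at each elliptic point $e$. Hence the local degree of $F$ at an exceptional point over $e$ is positive and congruent to $a$ modulo $r$. It is therefore at least $a$, which proves (2).

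If $\tau\notin u(C)$, the nonempty fiber $F^{-1}(H_0\tau)$ contains no unmarked points, so it consists of exceptional points. Thus $H_0$ contains a nontrivial element of $G_\tau$, and this element generates $G_\tau$ since $r$ is prime. By tightness, the sum of the local degrees over this fiber is $w(H_0\tau)$. ∎

### 2.4. Filling a planar surface

All period maps below are built by means of one lemma. Let $r\ge1$ and $\zeta=e^{2\pi i/r}$, and let the group $\mu_r=\langle\zeta\rangle$ act on the closed unit disk $\mathbb D$ by multiplication.

**Lemma 2.4.1.** *Let $Q$ be a compact connected oriented surface of genus $0$ with $\partial Q\ne\varnothing$, and let $q_1,\dots,q_m$ be interior points. Let $P_Q\to Q\smallsetminus\{q_i\}$ be a principal $\mu_r$-covering with monodromy $\zeta^{a_i}$, $0<a_i<r$, about $q_i$. Let $u\colon\partial P_Q\to\partial\mathbb D$ be an equivariant map such that $u^r\colon\partial Q\to\partial\mathbb D$ is an orientation preserving covering of degree $D$. Then $\sum a_i\equiv D\bmod r$.*

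*If $\sum a_i\le D$, then $u$ extends to an equivariant map $P_Q\to\mathbb D$ such that $u^r$ induces an orientation preserving branched covering $Q\to\mathbb D$ of local degree $a_i$ at $q_i$.*

*Proof.* Let $l_1,\dots,l_k$ be the degrees of $u^r$ on the boundary circles. By equivariance, the monodromies along these circles are $\zeta^{l_1},\dots,\zeta^{l_k}$, and the congruence follows.

Choose distinct nonzero complex numbers $z_1,\dots,z_m,y_1,\dots,y_k$ and put
$$R(z)=z^{D-\sum a_i}\prod_i(z-z_i)^{a_i}\prod_\nu(z-y_\nu)^{-l_\nu}.$$
For $M$ large, $Q'=\{|R|\le M\}\subset\mathbb P^1$ is a sphere with $k$ holes, and $R/M\colon Q'\to\mathbb D$ is a branched covering with boundary degrees $l_\nu$. The order of $R$ at $0$ is divisible by $r$. Hence the function $u'=(R/M)^{1/r}$ lives on a principal $\mu_r$-covering $P'\to Q'\smallsetminus\{z_i\}$.

Choose an orientation preserving homeomorphism $Q\to Q'$ matching the boundary circles and the marked points. An abelian covering of a planar surface is determined by its monodromies about the holes and punctures. Therefore this homeomorphism lifts to an isomorphism $\Phi\colon P_Q\to P'$. It remains to adjust $\Phi$ so that $u'\circ\Phi=u$ on the boundary.

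Identify a boundary circle of degree $l$ with $\mathbb R/\mathbb Z$, and let $t\mapsto\tilde t$ be a lift $\mathbb R\to P_Q$ of this parametrization. Write
$$u(\tilde t)=e^{2\pi ih(t)},\qquad u'\Phi(\tilde t)=e^{2\pi ih'(t)}.$$
Both $h$ and $h'$ are increasing homeomorphisms of $\mathbb R$, and both increase by $l/r$ when $t$ increases by $1$. Hence $\psi=(h')^{-1}\circ h$ commutes with $t\mapsto t+1$, and so do the homeomorphisms $\psi_s=(1-s)\,\mathrm{id}+s\psi$, $0\le s\le1$.

The maps $g\tilde t\mapsto g\,\widetilde{\psi_s(t)}$, $g\in\mu_r$, form an equivariant isotopy of the part of $P_Q$ over this circle. Spread this isotopy over a collar and precompose $\Phi$ with the resulting homeomorphism. After this is done for each circle, $u'\circ\Phi$ is the required extension. ∎

## 3. The construction

### 3.1. Tubes and insertions

A point $x\in P$ determines a section of $P$ over a small disk about its projection to $B$. We use these sections to define two operations on $\Gamma$-surfaces.

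A *tube* is given by two points $x_1,x_2\in P$ with distinct projections. Remove small disks about the projections and glue in an annulus, respecting the orientation. Extend $P$ trivially over the annulus, so that the sections through $x_1$ and $x_2$ extend to a common section.

An *insertion* is given by a point $x\in P$, a point $\tau\in\mathcal H$ with $r=|G_\tau|>1$, and a *block*, that is, a collection of integers $0<a_i<r$ with $\sum a_i=r$. Thus a block is $(1,1)$ if $r=2$, and $(1,2)$ or $(1,1,1)$ if $r=3$. Take a disk with marked points and a principal $G_\tau$-covering with monodromies $g_\tau^{a_i}$ about them. This covering has a section over the boundary. Substitute this disk, with the induced $\Gamma$-covering, for a small disk about the projection of $x$, matching the boundary section with the section through $x$. For $\gamma\in\Gamma$, the pairs $(x,\tau)$ and $(\gamma x,\gamma\tau)$ define the same insertion.

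Several operations can be performed simultaneously, provided that all the points involved have distinct projections.

**Lemma 3.1.1.** *Up to isomorphism, the result of a collection of tubes and insertions does not change when the points involved are moved within their components of $P$.*

*Proof.* The disks and gluing maps are unique up to isotopy, and the coverings are trivialized along the gluing circles. So only the points matter.

Let $x$ be one of the points and $x'$ its new position. Join them by a path in $P$ avoiding the fibers that contain the other points. The projection of this path extends to an isotopy of $B$ fixed near $\Sigma$ and near the other projections. This isotopy lifts to an equivariant isotopy of $P$, which takes $x$ to $x'$ and fixes the other points. ∎

Suppose that the surface has a tight period map $u$. Call a tube *free* if $x_1,x_2$ lie either in different components of $P$ or in the same component $C$ with $d(C)\ge2$. Call an insertion *free* if $\tau\in u(C)$, where $C$ is the component containing $x$.

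**Lemma 3.1.2.** *The result of a free operation has a tight period map.*

*Proof.* Consider a free tube. By Lemmas 2.3.1(1) and 3.1.1, we can assume that $x_1\ne x_2$ and $u(x_1)=u(x_2)=\tau$ is a generic point of $\mathcal H$. The projections of $x_1$ and $x_2$ are then distinct, since $G_\tau=1$. Take for the two disks those mapped homeomorphically to one small disk about $\tau$. Now extend $u$ over the annulus by Lemma 2.4.1 with $r=1$ and $D=2$.

For a free insertion, we can assume that $u(x)=\tau$. Near $x$, the map $u$ has the form $z\mapsto z^k$, $k\ge1$, with values in a small $G_\tau$-invariant disk about $\tau$. Apply Lemma 2.4.1 to the inserted disk. Here $D=rk\ge r=\sum a_i$. ∎

### 3.2. The decomposition

Suppose that a disk contains exactly two marked points and that, within this disk, both have monodromy $g_\tau^2$, where $r=3$. The *confluence* replaces them with one point of monodromy $g_\tau^4=g_\tau$. It does not change $B$, $H$, or $N$, and it decreases one of the numbers $w(e)$ by $3$. Hence it preserves conditions (1)–(3) of Theorem 1.2.1.

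**Proposition 3.2.1.** *After a number of confluences in disjoint disks, any $\Gamma$-surface with $B$ connected and $N>0$ is obtained by tubes and insertions from a possibly disconnected $\Gamma$-surface with a tight period map.*

*Proof.* We use the maps $v$ and $\varphi\colon S\to K$ of Subsection 2.2.

*Step 1: the pieces.* Divide $K$ by a smooth proper arc $\alpha$ into two disks $K_0\ni0$ and $K_1\ni1$. Perturb $\varphi$, keeping it fixed near $\partial S$, to make it transversal to $\alpha$. The perturbation can be done away from the values $0$ and $1$, so it lifts to an equivariant perturbation of $v$.

Now $\varphi^{-1}(\alpha)$ is a finite union of disjoint circles and proper arcs. They cut $S$ into *pieces*, each mapped to $K_0$ or $K_1$.

Fix a component $\mathbb D_i$ of $j^{-1}(K_i)$, $i=0,1$. It is a disk whose stabilizer is a group $G_\tau$ of order $r=3$ or $2$, respectively. We identify it with $\mathbb D$ so that $g_\tau$ acts as $\zeta$ and $j$ becomes the $r$-th power. For a piece $Q$ mapped to $K_i$, let $P_Q$ be the part of $v^{-1}(\mathbb D_i)$ over $Q$. It is a principal $\mu_r$-covering of $Q\smallsetminus\Sigma$, and it induces $P|_Q$.

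*Step 2: the boundaries of the pieces.* The two ends of each arc in $\varphi^{-1}(\alpha)$ are mapped to different ends of $\alpha$. Indeed, coorient $\alpha$ and its preimage from $K_0$ to $K_1$. For a cooriented proper arc in an oriented surface, the boundary orientation agrees with the coorientation at exactly one end. Since $\varphi|_{\partial S}$ preserves the orientation, the claim follows.

We can therefore redefine $v$ over the arcs, equivariantly and keeping the ends fixed, so that each lift of an arc is mapped homeomorphically to the same lift of $\alpha$ as before. From now on, we retain only the coverings $P_Q$ and the values of $v$ over the arcs and over the disks $U_b$.

A boundary circle of a piece is of one of two kinds. If it is a circle in $\varphi^{-1}(\alpha)$, its monodromy is trivial, since $\Gamma$ acts freely on the set of lifts of $\alpha$. Otherwise, it consists alternately of arcs, mapped homeomorphically to $\alpha$, and segments of $\partial S$, mapped homeomorphically to $\partial K\cap K_i$. Such a circle covers $\partial K_i$. This covering preserves the orientation, as it does so on the segments of $\partial S$.

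*Step 3: simplification of the pieces.* We perform the following modifications, each time avoiding the disks glued in earlier.

(a) In each piece, apply confluences to pairs of points of weight $2$ until at most one such point is left. This is possible since $P_Q$ is a $\mu_3$-covering whenever $Q$ contains such points. These are the confluences in the statement.

(b) Cut the surface along the circles in $\varphi^{-1}(\alpha)$, cap both sides with disks, and extend the coverings trivially. Each such modification is undone by a tube.

(c) If a piece has positive genus, it contains a torus with a hole and no marked points. A homomorphism $\mathbb Z^2\to\mu_r$ annihilates a primitive vector, so the piece contains a nonseparating simple closed curve with trivial monodromy. Cut and cap as in (b), and repeat until all pieces have genus $0$.

(d) For a piece $Q$, let $D\ge0$ be the degree of $\partial Q\to\partial K_i$, and let $A$ be the total weight of the marked points in $Q$. One has $A\equiv D\bmod r$, also when $Q$ is closed and $D=0$. If $A>D$, then $A\ge r$. Since at most one weight equals $2$, some of the weights form a block. Enclose the corresponding points in a disk, unmark them, and replace the covering over the disk with the trivial one. This modification is undone by an insertion. Repeat until $A\le D$.

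*Step 4: the period map.* The closed pieces are now spheres without marked points. Lemma 2.4.1 applies to each of the other pieces. The resulting extensions, together with $v$ over the disks $U_b$, agree along the common boundaries. They induce orientation preserving branched coverings of the three disks $K_0$, $K_1$, and $\overline{\mathbb P^1\smallsetminus K}$, unramified along the boundaries. Hence they form a tight period map on the union of these pieces and the disks $U_b$.

It remains to dispose of the unmarked spheres. Since the original surface is connected and has a parabolic point, each such sphere is joined by a tube to another component. Performing this tube gives a $\Gamma$-surface isomorphic to the one with the sphere deleted. The other operations located on the sphere are carried to that component. Repeating this, we eliminate all such spheres. ∎

### 3.3. Proof of Theorems 1.2.1 and 1.2.2

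If $\rho$ is holomorphic and has infinite image, its $\Gamma$-surface has a period map. Then $N>0$, since $f$ has a pole, and (2) is Lemma 2.3.1(2). If $d=1$, the map $F\colon B\to X_H$ is an isomorphism, which gives (3).

For the converse, we prove the following statement.

**Proposition 3.3.1.** *A $\Gamma$-surface with $B$ connected that satisfies (1)–(3) has a period map after a number of confluences in disjoint disks.*

*Proof.* Perform the confluences given by Proposition 3.2.1 and keep the notation $(B,\Sigma,P)$ for the result. It still satisfies (1)–(3). It is obtained from a $\Gamma$-surface with a tight period map by a finite list of operations.

As long as the list contains a free operation, perform it and remove it from the list. By Lemmas 3.1.1 and 3.1.2, the new surface has a tight period map, and $(B,\Sigma,P)$ is obtained from it by the remaining operations. We arrive at a surface $(B',\Sigma',P')$ with a tight period map $u$ for which none of the remaining operations is free. We must show that no operations remain.

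First, the remaining operations do not join different components of $P'$. A tube joins $\gamma x_1$ to $\gamma x_2$, $\gamma\in\Gamma$, and the points $x_1,x_2$ lie in one component since the tube is not free. An insertion joins the points $\gamma gx$, $g\in G_\tau$. Since it is not free, $G_\tau$ stabilizes the component of $x$ by Lemma 2.3.1(3).

It follows that $\pi_0(P')=\pi_0(P)$ as $\Gamma$-sets. Hence $B'$ is connected, and the two surfaces have the same group $H$, the stabilizer of a component $C\subset P'$. The operations do not affect the parabolic points, so $d(C)=d$.

Suppose that an insertion remains. Translating by $\Gamma$, assume that $x\in C$. By Lemma 2.3.1(3), the marked points of $B'$ over $e=H\tau$ already have total weight $d$. The insertion adds weight $r$ over $e$. Thus $w(e)\ge d+r$ for $B$, contradicting (2).

Suppose that a tube remains. Since it is not free, $d=1$ and $B'\cong X_H$. A tube attached to a connected surface increases its genus, which contradicts (3). ∎

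The disks used for the confluences can be chosen to avoid the fibers $\mathrm I_0^*$. Theorem 1.2.2 now follows from Propositions 3.3.1 and 2.1.1. The two points of a confluence lie over the same elliptic point of $X_H$. So under $(*)$ there are no confluences, and the proof of Theorem 1.2.1 is complete. ∎

## 4. Applications and examples

### 4.1. Proof of Theorem 1.2.3

**Lemma 4.1.1.** *A $\Gamma$-surface with $B=S^2$, $N>0$, and at most one exceptional point has a period map.*

*Proof.* For each elliptic point $e$ one has $0\le w(e)<r$, and $w(e)\equiv d\bmod r$ by Lemma 2.2.1. Since $d>0$, this implies $w(e)\le d$. By the same lemma, $X_H$ has genus $0$. Thus Proposition 3.3.1 applies, and no confluence is possible. ∎

If $N>0$, the theorem follows from this lemma and Proposition 2.1.1. If $N=0$, the group $H$ is generated by at most one element of finite order. So $H$ is finite and $\rho$ is holomorphic. ∎

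### 4.2. Proof of Theorem 1.2.4

We use the following standard facts, see for example [D2]. There is an epimorphism $\mathbb B_3\to\Gamma$, $\sigma_1\mapsto T$, whose kernel is generated by $\Delta^2$. In particular, a braid is determined by its image in $\Gamma$ and its exponent sum. This epimorphism takes the braid monodromy of the curve $y^3+g_2y+g_3=0$ to the monodromy of $j^{-1}\circ f$, where
$$f=4g_2^3/\delta,\qquad \delta=4g_2^3+27g_3^2,$$
provided that $f$ is nonconstant. The exponent sum of the braid about a point is the order of $\delta$ at this point.

Choose points $b_1,\dots,b_s\in\mathbb C$ and a geometric basis of the fundamental group of their complement. If all $n_i=0$, then $q=3\sum c_i$, and the curve $y^3+\prod(x-b_i)^{3c_i}=0$ has the required monodromy.

Otherwise, the images of the $m_i$ in $\Gamma$ define a $\Gamma$-surface over $S^2=\mathbb C\cup\infty$ with $N>0$. The point $\infty$ is exceptional, with $r=3$, if $3\nmid q$, and it is unmarked if $3\mid q$. There are no other exceptional points, so Lemma 4.1.1 gives a period map.

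We can assume that $f(\infty)=0$. If $3\nmid q$, this is automatic. If $3\mid q$, move $\infty$ to a zero of $f$ by an isotopy fixing the marked points. Choose a holomorphic coordinate $x$ on the sphere with its pole at $\infty$, and put
$$g_2=-3f(f-1)h^2,\qquad g_3=2f(f-1)^2h^3,$$
where $h(x)$ is a rational function to be chosen. Then
$$\delta=-108f^2(f-1)^3h^6,\qquad 4g_2^3=f\delta,\qquad 27g_3^2=(1-f)\delta.$$

At finite points, the zeros of $f$ have orders divisible by $3$, and those of $f-1$ have even orders. At a pole of $f$ of order $n$, the function $f^2(f-1)^3$ has order $-5n\equiv n\bmod6$. Hence $h$ can be chosen so that
$$\delta=27\prod_i\bigl(x-x(b_i)\bigr)^{n_i+6c_i}.$$
Then $f\delta$ and $(1-f)\delta$ are polynomials, and so are $g_2$ and $g_3$. Comparing the exponent sums in the given factorization, we find $\deg\delta=2q$. Since $f(\infty)=0$, it follows that $\deg g_2<2q/3$ and, for a suitable sign of $h$, that $g_3$ is monic of degree $q$.

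After a simultaneous conjugation, the braids of this curve have the same images in $\Gamma$ as the $m_i$. They also have the same exponent sums, so they are equal to the $m_i$. ∎

### 4.3. Non-holomorphic representations

The abelianization $SL(2,\mathbb Z)\to\mathbb Z/12$ takes the monodromy of a fiber to its Euler number and takes $-1$ to $6$. Hence, given a representation in $\Gamma$ over the sphere, a choice of fiber types lifting its local monodromies defines a representation in $SL(2,\mathbb Z)$ if and only if the sum of the Euler numbers is divisible by $12$.

**Example 4.3.1.** The map $X_0(2)\to\mathbb P^1$ defines a holomorphic representation $\rho_0$ with fibers $\mathrm{III}^*,\mathrm I_2,\mathrm I_1$, for which $H=\Gamma_0(2)$ and $d=1$. Replace the monodromy $A$ of the first fiber with the three matrices $A,A,A^{-1}$. The new representation has fibers
$$\mathrm{III}^*,\ \mathrm{III}^*,\ \mathrm{III},\ \mathrm I_2,\ \mathrm I_1$$
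and the same $H$ and $d$. It is not holomorphic, since $w(e)=3>1$. On the other hand, the function $ct^3/(t-1)$ with $c$ generic defines an elliptic $K3$ surface with exactly these fibers.

**Example 4.3.2.** Add a handle with trivial monodromy to the base of $\rho_0$. The result satisfies (1), (2), and $(*)$, but not (3).

**Example 4.3.3.** Let $H\subset\Gamma$ be the subgroup of index $2$. The curve $X_H$ is rational, with two elliptic points $e,e'$ of order $3$ and one cusp of width $2$. Let $F_0\colon\mathbb P^1\to X_H$ be the covering of degree $4$ with ramification $(3,1)$ over $e$, $(2,2)$ over $e'$, and $(3,1)$ over the cusp.

The composition of $F_0$ with $X_H\to\mathbb P^1$ defines a representation in $\Gamma$, with some image $H_0\subset H$. The map $F_0$ is indecomposable, as it has degree $4$ and a point of local degree $3$. The map $\mathbb P^1\to X_{H_0}$ is not an isomorphism, by Lemma 2.3.1(2), since there are points of weight $2$. Hence $H_0=H$.

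Replace the exceptional point over $e$, with monodromy $g_\tau$, by two points with monodromy $g_\tau^2$ each. We obtain an admissible representation with fibers
$$\mathrm{IV},\ \mathrm{IV},\ \mathrm{IV},\ \mathrm{IV},\ \mathrm I_6,\ \mathrm I_2,$$
image $H$, and $w(e)=w(e')=d=4$. It satisfies (1)–(3) and has two fibers of weight $2$ over each elliptic point.

If it were holomorphic, there would be a map $F\colon\mathbb P^1\to X_H$ with ramification $(2,2)$ over both $e$ and $e'$, and $(3,1)$ over the cusp. In a coordinate with $e=0$ and $e'=\infty$, this map would be the square of a rational function of degree $2$. Such a map has no point of local degree $3$. Thus the representation is not holomorphic.
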